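\documentclass{article}
\usepackage{amsmath,amssymb,amscd}
\usepackage{mathptmx}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{defa}{Definition}

\newcommand\Oh{{\mathcal O}}
\newcommand\sC{{\mathcal C}}
\newcommand\sH{{\mathcal H}}
\newcommand\sK{{\mathcal K}}
\newcommand\sR{{\mathcal R}}
\newcommand\proj{\mathbb P}
\newcommand\Ka{\mathbb K}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\iso{\cong}
\newcommand\onto{\twoheadrightarrow}
\newcommand\coker{\operatorname{coker}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Sym{\operatorname{Sym}}

\begin{document}

\title{On the syzygies of \\ ruled varieties over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi:X\to C$ be a projective bundle over a smooth complex curve of genus $g$, and let $L$ be a line bundle of positive degree on the fibres. Assume that the minimal slope of $\pi_*L$ is greater than $2g+p$. We show that $L$ satisfies property $N_p$ if and only if its restriction to a fibre does. This extends Green's $2g+1+p$ theorem to vector bundles of any rank, and the bound is sharp.

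As a corollary we prove Park's conjecture that on a ruled surface with invariant $e\geq 0$ a line bundle of class $aC_0+bf$, $a\geq 1$, satisfies $N_p$ if $b-ae\geq 2g+1+p$. We also obtain Mukai's conjecture for $\proj(E)$ whenever the minimal slope of $E$ is an integer.

\hfill\break
{\bf Keywords:} vector bundle on a curve, ruled surface, scroll, Koszul cohomology, property $N_p$.

\hfill\break
{\bf Mathematics Subject Classification (2020)} 14H60, 13D02, 14J26, 14C20
\end{abstract}

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, let $E$ be a vector bundle of rank $r$ on $C$ and let $\pi:X=\proj(E)\to C$ be the associated ruled variety. Given a line bundle $L=\Oh_X(a)\otimes\pi^*B$ with $a\geq 1$, we study the minimal free resolution of the graded ring
$$R(X,L)=\bigoplus_{q\geq 0}H^0(X,L^{\otimes q})$$
over $\Sym H^0(X,L)$. Recall that $L$ satisfies {\em property $N_p$} if this ring is generated in degree $1$ and, for $p\geq1$, its ideal is generated by quadrics whose syzygies are linear up to the $p$-th step of the resolution.

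When $r=1$, that is $X=C$, Green proved in \cite{Gr1} that $N_p$ holds if $\deg L\geq 2g+1+p$. Green and Lazarsfeld then determined in \cite{GL} all the cases in which it fails in degree $2g+p$. In higher rank the role of the degree is taken by the following invariant.

\begin{defa}
The {\em minimal slope} $\mu^-(F)$ of a vector bundle $F$ on $C$ is the minimum of $\deg G/\rk G$ over all non-zero quotient bundles $G$ of $F$.
\end{defa}

In our situation $\pi_*L=\Sym^aE\otimes B$ has minimal slope $\mu=a\mu^-(E)+\deg B$.

The first general results are due to Butler \cite{Bu}. He showed that $L$ is normally generated if $\mu>2g$, and that it satisfies $N_p$ if $\mu\geq 2g+2p$ and $1\leq p\leq a-1$. Elliptic ruled surfaces were studied by Gallego and Purnaprajna in \cite{GP}.

Later Park \cite{P1} proved that $N_p$ passes from the Veronese embedding of a fibre to $X$ when $\deg B$ is large, and asked about the converse. For scrolls ($a=1$) he found the sufficient condition $\mu+(2g^2-2g)/\mu>3g-1+p$. This bound is close to $2g+2p$ when $p$ is small compared to $g$, and close to $3g-1+p$ when $p$ is large. Both Butler's and Park's bounds come from slope estimates for exterior powers of a kernel bundle, and in general these estimates do not reach Green's bound, even for $r=1$.

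Our main result says that Green's bound holds in every rank.

\begin{TEO}\label{teo:main}
Let $X=\proj(E)$ and $L=\Oh_X(a)\otimes\pi^*B$ be as above, let $p\geq 0$ and assume
$$\mu^-(\pi_*L)>2g+p.$$
Then $(X,L)$ satisfies $N_p$ if and only if $(\proj^{r-1},\Oh(a))$ satisfies $N_p$.

In particular $(X,L)$ satisfies $N_p$ if $a=1$, or $r=2$, or $a\geq p$.
\end{TEO}

The strict inequality cannot be relaxed, whatever the rank (see the end of \S 6).

By duality, the heart of the matter is to show that there is no non-zero multilinear map which assigns to $p+2$ sections of $\pi_*L$ a holomorphic differential vanishing at their common zeros. We evaluate such a map at many points of $C$ and let these points collide, so that $H^0(C,\omega_C)$ becomes the space of polynomials of degree $\leq g-1$. Langton's semistable reduction \cite{La} keeps the fibres of $\pi_*L$ at these points well distributed in the limit. The limit problem lives on $\proj^1$, and there a slope estimate is sharp.

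\hfill\break
The first application concerns ruled surfaces. Let $X\to C$ be a geometrically ruled surface with invariant $e$, minimal section $C_0$ and fibre $f$, and let $L\equiv aC_0+bf$. For $e\geq 0$ Park conjectured that the theorems of Green and of Green and Lazarsfeld hold on $X$, with $L\cdot C_0=b-ae$ in place of the degree (\cite[\S 4, Conjectures 1 and 2]{P2}). He proved the first conjecture for $g\leq 2$, and for $e\geq g-2$, $a\geq p+2$; he proved the second for $e\geq g-1$, $a\geq p+3$. Further cases are treated in \cite{P3}. For $e<0$ he obtained $N_p$ when $2b-ae\geq 6g-2+2p$ (see also \cite{CP}).

We prove the first conjecture in full, and the second one for all $e>0$.

\begin{TEO}\label{teo:ruled}
Let $X$ be a geometrically ruled surface over $C$ and let $L\equiv aC_0+bf$ with $a\geq 1$.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item If $e\geq 0$ and $b-ae\geq 2g+1+p$, then $L$ satisfies $N_p$.
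\item If $e<0$ and $2b-ae\geq 4g+1+2p$, then $L$ satisfies $N_p$.
\item Let $e>0$, $g\geq 2$, $p\geq 1$ and $b-ae=2g+p$. Then $N_p$ fails for $L$ if and only if $C$ is hyperelliptic or $L_{|C_0}\iso\omega_C(D)$ for an effective divisor $D$.
\end{enumerate}
\end{TEO}

We do not treat the analogue of (iii) for $e=0$, where the minimal section need not be unique. Nor do we discuss the condition proposed in \cite[\S 4]{P2} for $e<0$, which is not a condition on the minimal slope alone.

The second application concerns Mukai's conjecture, according to which $K_X+mA$ should satisfy $N_p$ for $A$ ample and $m\geq\dim X+2+p$. On $X=\proj(E)$ Butler obtained $N_p$, $p\geq 1$, for $m\geq 2r(p+1)$. Park proved the conjecture when $\mu^-(E)$ is an integer and $r\geq g$ \cite{P1}, and for ruled surfaces with $e\geq\max\{0,(g-3)/2\}$ \cite{P2}. Theorem \ref{teo:main} removes the restrictions involving the genus.

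\begin{TEO}\label{teo:mukai}
Let $X=\proj(E)$ with $r\geq 2$, and let $d$ be the denominator of the rational number $\mu^-(E)$. If $A_1,\dots,A_m$ are ample divisors on $X$ and
$$m>d(p+2),\qquad m\geq r+\max\{1,p\},$$
then $K_X+A_1+\dots+A_m$ satisfies $N_p$. In particular $m>r(p+2)$ is always sufficient, and Mukai's conjecture holds on $X$ if $\mu^-(E)$ is an integer.
\end{TEO}

The last statement covers every geometrically ruled surface whose invariant $e$ is non-negative or even.

Here is the plan of the paper. In \S 2 we fix the notation and collect known facts; in \S 3 we introduce bounded configurations of subspaces; in \S 4 we solve the problem on the projective line; in \S 5 we deduce the vanishing theorem for multilinear forms; in \S 6 we prove Thm.~\ref{teo:main}; in \S 7 we prove Thms.~\ref{teo:ruled} and \ref{teo:mukai}.

\section{Notation and preliminary results}

\subsection{Notation}

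The ground field is $\C$, and $C$ is a smooth connected projective curve of genus $g$ with canonical bundle $\omega_C$. If $\Ka$ is a field containing $\C$, a subscript $\Ka$ denotes extension of scalars.

$\proj(E)$ is the bundle of one-dimensional quotients of $E$. For ruled surfaces we follow \cite[V.2]{Ha}.

If $F$ is a globally generated vector bundle on $C$, its {\em kernel bundle} $M_F$ is defined by
\begin{equation}\label{eq:kernel}
0\to M_F\to H^0(F)\otimes\Oh_C\to F\to 0 .
\end{equation}
The fibre of $M_F$ at $x$ is the space of sections vanishing at $x$. Dually, the fibre $F^*_x$ is a subspace of $H^0(F)^*$, with quotient $M^*_{F,x}$.

\subsection{Slopes of vector bundles}

We write $\mu(F)=\deg F/\rk F$, and we denote by $\mu^+(F)$ the maximal slope of a non-zero subsheaf of $F$. Thus $\mu^+(F)$ and $\mu^-(F)$ are the first and the last slope of the Harder--Narasimhan filtration. We shall use the following standard facts (see \cite[\S\S 1, 2]{Bu}).

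\begin{enumerate}
\renewcommand\labelenumi{(\alph{enumi})}
\item $\mu^{\pm}(F\otimes G)=\mu^{\pm}(F)+\mu^{\pm}(G)$. Moreover $\mu^-(\Sym^kF)=k\mu^-(F)$ and $\mu^-(\bigwedge^kF)\geq k\mu^-(F)$.
\item If $\mu^-(F)>2g-2$ then $H^1(F)=0$. If $\mu^-(F)>2g-1$ then $F$ is globally generated.
\end{enumerate}

Recall also that semistability is preserved by extension of the ground field.

\begin{TEO}[{\cite[Cor. 1.3]{Bu}}]\label{teo:butler}
If $\mu=\mu^-(F)\geq 2g$ and $\mu>0$, then $\mu^-(M_F)\geq-\mu/(\mu-g)\geq -2$.
\end{TEO}

The next estimate is well known. We need it over an arbitrary extension $\Ka$ of $\C$.

\begin{LEM}\label{lem:sections}
Let $G$ be a vector bundle on $C_\Ka$ with $\mu^+(G)\leq\mu$, where $\mu\geq 2g-1$. Then $h^0(G)\leq(\mu-g+1)\rk G$.
\end{LEM}
{\bf Proof.} By the Harder--Narasimhan filtration we may assume that $G$ is semistable, of slope $\nu\leq\mu$. If $\nu>2g-2$ then $h^0(G)=(\nu-g+1)\rk G$. Otherwise we twist $G$ by an effective divisor so that its slope lies in $(2g-2,2g-1]$, and we get $h^0(G)\leq g\rk G$. \hfill$\Box$

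\subsection{Koszul cohomology and admissible forms}

Let $L$ be an ample line bundle on a projective variety $X$ and let $V=H^0(X,L)$. Following \cite{Gr1}, $K_{k,q}(X,L)$ denotes the middle cohomology of
$$\textstyle\bigwedge^{k+1}V\otimes H^0(L^{q-1})\to\bigwedge^{k}V\otimes H^0(L^{q})\to\bigwedge^{k-1}V\otimes H^0(L^{q+1}).$$
Property $N_p$ means that $K_{k,q}(X,L)=0$ for all $k\leq p$ and $q\geq 2$.

The pair $(\proj^{r-1},\Oh(a))$ satisfies $N_p$ for every $p$ if $a=1$ or $r\leq 2$. In general it satisfies $N_a$, by \cite{Gr2}. For curves we shall use the following theorem.

\begin{TEO}[{\cite[Thm. 2]{GL}}]\label{teo:GL}
Let $g\geq 2$, $p\geq 1$ and let $L_0$ be a line bundle of degree $2g+p$ on $C$. Then $N_p$ fails for $L_0$ if and only if $C$ is hyperelliptic or $H^0(L_0\otimes\omega_C^{-1})\neq 0$.
\end{TEO}

For a globally generated vector bundle $F$ on $C$ and an integer $n\geq 2$ we put
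$$\textstyle Q_n(F)=\coker\big\{H^1(\bigwedge^nM_F)\to\bigwedge^nH^0(F)\otimes H^1(\Oh_C)\big\}.$$
We shall see in \S 6 that this group controls $K_{n-2,2}$. Its dual has a simple description.

\begin{DEF}
Let $F_1,\dots,F_n$ be globally generated vector bundles on $C$. An {\em admissible form} on $(F_1,\dots,F_n)$ is a multilinear map
$$\varphi:H^0(F_1)\times\dots\times H^0(F_n)\to H^0(\omega_C)$$
such that $\varphi(s_1,\dots,s_n)$ vanishes at every point where all of $s_1,\dots,s_n$ vanish.
\end{DEF}

Equivalently, $\varphi$ is an element of the kernel of
\begin{equation}\label{eq:admissible}
\textstyle H^0(\omega_C)\otimes\bigotimes_iH^0(F_i)^*\to H^0\big(\omega_C\otimes\bigotimes_iM_{F_i}^*\big).
\end{equation}
By Serre duality $Q_n(F)^*$ is the kernel of $H^0(\omega_C)\otimes\bigwedge^nH^0(F)^*\to H^0(\omega_C\otimes\bigwedge^nM_F^*)$. Hence {\em $Q_n(F)^*$ is the space of alternating admissible forms on $(F,\dots,F)$.}

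\section{Bounded configurations of subspaces}

\begin{DEF}
Let $U$ be a finite dimensional vector space over a field, let $A_1,\dots,A_m$ be subspaces of $U$ and let $\lambda$ be a positive integer. The configuration $(U;A_1,\dots,A_m)$ is {\em $\lambda$-bounded} if
$$\sum_{j=1}^m\dim(W\cap A_j)\leq\lambda\dim W\qquad\mbox{for every subspace }W\subseteq U.$$
\end{DEF}

The fibres of a semistable bundle of large slope give such configurations.

\begin{LEM}\label{lem:fibres}
Let $F$ be a semistable bundle on $C$ of slope $\mu>2g-1$, and put $\rho=\mu-g+1$. Let $\Ka\supseteq\C$ be a field and let $\xi_1,\dots,\xi_m$ be distinct $\Ka$-rational points of $C_\Ka$. Then the configuration $(H^0(F)^*_\Ka;F^*_{\xi_1},\dots,F^*_{\xi_m})$ is $\lambda$-bounded for
$$\lambda=\lceil m/\rho\rceil+\deg F.$$
\end{LEM}
{\bf Proof.} Let $W\neq 0$ be a subspace of $H^0(F)^*_\Ka$, let $W^\perp\subseteq H^0(F_\Ka)$ be its annihilator and let $F'\subseteq F_\Ka$ be the subsheaf generated by $W^\perp$. Write $F_\Ka/F'\iso G\oplus T$ with $G$ locally free and $T$ of finite length.

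The space $W\cap F^*_{\xi_j}$ is dual to the cokernel of $W^\perp\to F_{\xi_j}$, which is the fibre of $G\oplus T$ at $\xi_j$. Therefore
$$\sum_j\dim(W\cap F^*_{\xi_j})\leq m\rk G+h^0(T).$$
The bundles $F'$ and $G$ are globally generated, so their degrees are non-negative and $h^0(T)\leq\deg F$.

On the other hand $h^0(F)=\rho\rk F$, while $\dim W^\perp\leq h^0(F')\leq\rho\rk F'$ by Lemma \ref{lem:sections}. Subtracting, we get $\dim W\geq\rho\rk G$. Hence the sum is at most $(m/\rho)\dim W+\deg F\leq\lambda\dim W$. \hfill$\Box$

\hfill\break
From now on $\Ka=\C((\tau))$. A {\em lattice} in a finite dimensional $\Ka$-vector space $U$ is a finitely generated $\C[[\tau]]$-submodule $\Lambda$ which spans $U$. We put $\overline\Lambda=\Lambda/\tau\Lambda$, and for a subspace $A\subseteq U$ we denote by $\overline A\subseteq\overline\Lambda$ the image of $A\cap\Lambda$.

The following lemma is a variant of Langton's theorem \cite{La}; for semistable multi-filtered vector spaces see \cite{Li}. Since our configurations need not be semistable, we go through Langton's argument.

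\begin{LEM}\label{lem:langton}
Let $(U;A_1,\dots,A_m)$ be a $\lambda$-bounded configuration over $\Ka$. Then there is a lattice $\Lambda\subset U$ such that $(\overline\Lambda;\overline A_1,\dots,\overline A_m)$ is $\lambda$-bounded.
\end{LEM}
{\bf Proof.} For a lattice $\Lambda$ and a subspace $W\subseteq\overline\Lambda$ put
$$\delta(W)=\sum_j\dim(W\cap\overline A_j)-\lambda\dim W.$$
Let $W(\Lambda)$ be a subspace for which the pair $(\delta(W),\dim W)$ is maximal in the lexicographic order. This is a pair of non-negative integers, so we can choose $\Lambda$ for which it is minimal. Put $W=W(\Lambda)$. We have to show that $\delta(W)\leq 0$.

Let $\Lambda'\subseteq\Lambda$ be the inverse image of $W$, and denote by $\overline A'_j\subseteq\overline{\Lambda'}$ the corresponding reductions. There is an exact sequence
$$0\to\overline\Lambda/W\stackrel{\tau}{\longrightarrow}\overline{\Lambda'}\longrightarrow W\to 0,$$
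in which $\overline A'_j$ maps onto $W\cap\overline A_j$ and meets $\overline\Lambda/W$ in the image of $\overline A_j$.

Put $W'=W(\Lambda')$. Let $W_1/W$ be the intersection of $W'$ with $\overline\Lambda/W$, and let $W_2\subseteq W$ be the image of $W'$. For each $j$ we have
\begin{equation}\label{eq:langton}
\dim(W'\cap\overline A'_j)\leq\dim(W_2\cap\overline A_j)+\dim(W_1\cap\overline A_j)-\dim(W\cap\overline A_j).
\end{equation}
Hence $\delta(W')\leq\delta(W_2)+\delta(W_1)-\delta(W)\leq\delta(W)$. By the choice of $\Lambda$ all these inequalities are equalities. In particular $\delta(W_1)=\delta(W)$, so $W_1=W$ by the choice of $W$. Then $\dim W'=\dim W_2\leq\dim W$, and the choice of $\Lambda$ forces $W_2=W$.

Thus $W'\to W$ is an isomorphism. By equality in (\ref{eq:langton}) it maps $W'\cap\overline A'_j$ onto $W\cap\overline A_j$. Moreover the pair attached to $\Lambda'$ is again minimal, so the construction can be repeated. We obtain lattices $\Lambda=\Lambda_0\supseteq\Lambda_1\supseteq\cdots$, with $\tau\Lambda_k\subseteq\Lambda_{k+1}$, such that all the maps $\Lambda_{k+2}/\tau\Lambda_{k+1}\to\Lambda_{k+1}/\tau\Lambda_k$ are bijective. This means that
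$$\Lambda_{k+1}=\Lambda_{k+2}+\tau\Lambda_k,\qquad\Lambda_{k+2}\cap\tau\Lambda_k=\tau\Lambda_{k+1}.$$
The first relation holds also for the modules $A_j\cap\Lambda_k$.

Let $\Lambda_\infty=\bigcap_k\Lambda_k$. The first relation gives, by induction, $\Lambda_k=\Lambda_{k+1}+\tau^k\Lambda_0$ for $k\geq 1$. Since $\C[[\tau]]$ is complete, $\Lambda_\infty$ maps onto $\Lambda_1/\tau\Lambda_0=W$. In the same way $A_j\cap\Lambda_\infty$ maps onto $W\cap\overline A_j$. The second relation gives $\Lambda_\infty\cap\tau\Lambda_0=\tau\Lambda_\infty$, so that $\Lambda_\infty$ has rank $\dim W$.

Therefore the subspace $W_\infty\subseteq U$ spanned by $\Lambda_\infty$ satisfies $\dim W_\infty=\dim W$ and $\dim(W_\infty\cap A_j)\geq\dim(W\cap\overline A_j)$. As the given configuration is $\lambda$-bounded, $\delta(W)\leq 0$. \hfill$\Box$

\section{Polynomial tensors on the projective line}

In this section we solve the limit problem. We turn configurations of subspaces into vector bundles on a cyclic cover of $\proj^1$, a device used by Faltings and W\"ustholz \cite{FW} for their tensor product theorem.

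\begin{PROP}\label{prop:line}
For $i=1,\dots,n$ let $(U_i;A_{i1},\dots,A_{im})$ be a $\lambda_i$-bounded configuration over $\C$, and put $\lambda=\max_i\lambda_i$. Let $z_1,\dots,z_m\in\C$ be distinct. Assume that there is a non-zero polynomial $\theta(z)$ of degree $\leq d$, with coefficients in $U_1\otimes\dots\otimes U_n$, such that for every $j$ the value $\theta(z_j)$ maps to zero in $\bigotimes_i(U_i/A_{ij})$. Then
$$m\leq d\lambda+\lambda_1+\dots+\lambda_n .$$
\end{PROP}
{\bf Proof.} Let $\psi:Y\to\proj^1$ be the smooth connected cyclic cover of degree $\lambda$ given by $y^\lambda=\prod_j(z-z_j)$. Over $z_j$ there is a single point $y_j$. We define a vector bundle $G_i$ on $Y$, with
$$\textstyle U_i\otimes\Oh_Y\subseteq G_i\subseteq U_i\otimes\Oh_Y(\sum_jy_j),$$
by allowing at $y_j$ a simple pole whose leading coefficient lies in $A_{ij}$.

We claim that $\mu^+(G_i)\leq\lambda_i$. The Galois group of $\psi$ acts on $G_i$ and preserves its maximal destabilizing subbundle $\widetilde S$. By Galois descent the generic fibre of $\widetilde S$ is that of $\psi^*S$, for a subbundle $S\subseteq U_i\otimes\Oh_{\proj^1}$. Since $\widetilde S$ is saturated in $G_i$, it consists of the sections of $\psi^*S(\sum_jy_j)$ whose leading coefficient at each $y_j$ lies in $A_{ij}$. Hence
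$$\deg\widetilde S=\lambda\deg S+\sum_j\dim(S_{z_j}\cap A_{ij}).$$

Let $W\subseteq U_i$ be the smallest subspace such that $S\subseteq W\otimes\Oh_{\proj^1}$. Then $S^*$ is globally generated and $W^*\to H^0(S^*)$ is injective. Since we are on $\proj^1$, it follows that
$$\deg S\leq 0,\qquad\dim W\leq h^0(S^*)=\rk S-\deg S.$$
As $S_{z_j}\subseteq W$ and the configuration is $\lambda_i$-bounded, we obtain
$$\deg\widetilde S\leq\lambda\deg S+\lambda_i(\rk S-\deg S)\leq\lambda_i\rk S,$$
which proves the claim.

Now consider $\psi^*\theta$. It is a rational section of $\bigotimes_iU_i\otimes\Oh_Y$, with polar divisor at most $d\psi^*(\infty)$. By assumption
$$\theta(z_j)\in\sum_iU_1\otimes\dots\otimes A_{ij}\otimes\dots\otimes U_n.$$
Thus, if $u$ is a local parameter at $y_j$, then $u^{-1}\theta(z_j)$ is a local section of $\bigotimes_iG_i$. The same holds for $u^{-1}\psi^*\theta$, which differs from it by a regular section of $\bigotimes_iU_i\otimes\Oh_Y$. Therefore $\psi^*\theta$ defines a non-zero map
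$$\textstyle\Oh_Y\big(\sum_jy_j-d\psi^*(\infty)\big)\to G_1\otimes\dots\otimes G_n.$$
By (a) of \S 2.2 we conclude that $m-d\lambda\leq\sum_i\mu^+(G_i)\leq\sum_i\lambda_i$. \hfill$\Box$

\section{Admissible forms on bundles of large slope}

We can now prove the vanishing theorem on which everything else depends.

\begin{TEO}\label{teo:forms}
Let $n\geq 2$ and let $F_1,\dots,F_n$ be semistable vector bundles on $C$ with $\mu(F_i)\geq 2g-2+n$ for all $i$. If at least one of these inequalities is strict, then every admissible form on $(F_1,\dots,F_n)$ is zero.
\end{TEO}

For line bundles of degree $\geq 2g-1+n$ there is a direct argument, in the spirit of \cite{GL}. If $H$ is a general effective divisor of degree $g+n$, then $H^1(F_i(-H))=0$. So $H^0(F_i)$ is spanned by sections which vanish at all the points of $H$ but at most one. Any $n$ such sections have $g$ common zeros in $H$, and no non-zero differential vanishes there. In higher rank this breaks down, since by Raynaud's examples \cite{Ra} the group $H^1(F_i(-H))$ can be non-zero for every $H$.

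\hfill\break
{\bf Proof of Thm.~\ref{teo:forms}.} We may assume $g\geq 1$. Put $\rho_i=\mu(F_i)-g+1$ and $\rho=\min_i\rho_i$, so that $\rho\geq g-1+n$. Suppose that $\varphi$ is a non-zero admissible form.

Choose a point $x_0\in C$ which is not a Weierstrass point, and a local parameter $t\in\Oh_{C,x_0}$. Then $H^0(\omega_C)$ has a basis with expansions $\sigma_k(t)\,dt$, where
$$\sigma_k(t)=t^k+\mbox{higher order terms},\qquad k=0,\dots,g-1.$$
We write $\varphi=\sum_k\sigma_k(t)\,dt\otimes\varphi_k$ with $\varphi_k\in\bigotimes_iH^0(F_i)^*$.

Fix an integer $m\geq 1$ and distinct non-zero complex numbers $z_1,\dots,z_m$. The substitutions $t=z_j\tau$ define distinct $\Ka$-rational points $\xi_1,\dots,\xi_m$ of $C_\Ka$, where $\Ka=\C((\tau))$. Put
$$U_i=H^0(F_i)^*_\Ka,\qquad A_{ij}=F^*_{i,\xi_j},\qquad\lambda_i=\lceil m/\rho_i\rceil+\deg F_i.$$
By Lemmas \ref{lem:fibres} and \ref{lem:langton} there are lattices $\Lambda_i\subset U_i$ such that $(\overline\Lambda_i;\overline A_{i1},\dots,\overline A_{im})$ is $\lambda_i$-bounded. Let $\Lambda=\Lambda_1\otimes\dots\otimes\Lambda_n$.

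Since $\varphi\neq 0$, there is an integer $c$ such that the elements $\theta_k=\tau^{c+k}\varphi_k$ all belong to $\Lambda$, but not all to $\tau\Lambda$. Their reductions give a non-zero polynomial
$$\theta(z)=\sum_{k=0}^{g-1}z^k\,\overline\theta_k$$
with coefficients in $\overline\Lambda_1\otimes\dots\otimes\overline\Lambda_n$. Let us check that it satisfies the hypothesis of Prop.~\ref{prop:line}.

We trivialize $\omega_C$ by $dt$. The value of $\tau^c\varphi$ at $\xi_j$ is
$$\tau^c\varphi(\xi_j)=\sum_k\frac{\sigma_k(z_j\tau)}{\tau^k}\,\theta_k .$$
Here $\sigma_k(z_j\tau)/\tau^k$ is a power series in $\tau$ with constant term $z_j^k$. So $\tau^c\varphi(\xi_j)$ belongs to $\Lambda$, and its reduction is $\theta(z_j)$.

By (\ref{eq:admissible}), $\varphi(\xi_j)$ maps to zero in $\bigotimes_i(U_i/A_{ij})$. The module $\bigotimes_i\Lambda_i/(A_{ij}\cap\Lambda_i)$ is a lattice in this space, hence $\tau^c\varphi(\xi_j)$ maps to zero in it as well. Reducing modulo $\tau$, we see that $\theta(z_j)$ maps to zero in $\bigotimes_i(\overline\Lambda_i/\overline A_{ij})$.

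Prop.~\ref{prop:line} now gives $m\leq(g-1)\max_i\lambda_i+\sum_i\lambda_i$. This holds for every $m$. Dividing by $m$ and letting $m\to\infty$ we find $1\leq(g-1)/\rho+\sum_i1/\rho_i$, that is,
$$\rho\ \leq\ g-1+\sum_{i=1}^n\frac{\rho}{\rho_i}\ \leq\ g-1+n .$$
Since $\rho\geq g-1+n$, both inequalities are equalities. Hence $\rho_i=g-1+n$ for every $i$, so that all the $F_i$ have slope $2g-2+n$. This contradicts our assumption. \hfill$\Box$

\hfill\break
The semistability assumption is easily removed.

\begin{COR}\label{cor:Q}
Let $n\geq 2$, let $F$ be a vector bundle on $C$, and let $F\onto G$ be the last quotient of its Harder--Narasimhan filtration.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item If $\mu^-(F)>2g-2+n$, then $Q_n(F)=0$.
\item If $\mu^-(F)=2g-2+n$, then the natural map $Q_n(F)\to Q_n(G)$ is an isomorphism.
\end{enumerate}
\end{COR}
{\bf Proof.} Let $0=F^0\subset F^1\subset\dots\subset F^\ell=F$ be the Harder--Narasimhan filtration, with quotients $G_k=F^k/F^{k-1}$, so that $G=G_\ell$. All the slopes are at least $2g$. Hence $H^0(G_k)=H^0(F^k)/H^0(F^{k-1})$, and for every $x\in C$ the map $H^0(F^k(-x))\to H^0(G_k(-x))$ is surjective.

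Let $\varphi$ be a non-zero admissible form on $(F,\dots,F)$. Choose $(k_1,\dots,k_n)$, minimal for the product order, such that $\varphi$ is non-zero on $\prod_iH^0(F^{k_i})$. By minimality this restriction descends to a non-zero form on $\prod_iH^0(G_{k_i})$. The latter is admissible, because a section of $G_k$ vanishing at $x$ lifts to a section of $F^k$ vanishing at $x$.

By Thm.~\ref{teo:forms} every $G_{k_i}$ has slope $2g-2+n$. In case (i) this is impossible. In case (ii) it means that $k_i=\ell$ for all $i$, so $\varphi$ is the pull-back of an admissible form on $(G,\dots,G)$. Conversely, the pull-back of a non-zero admissible form on $(G,\dots,G)$ is non-zero and admissible. Both statements follow by restricting to alternating forms (see \S 2.3). \hfill$\Box$

\section{The syzygies of a ruled variety}

In this section $X=\proj(E)$ and $L=\Oh_X(a)\otimes\pi^*B$, with $r=\rk E\geq 1$ and $a\geq 1$. We put
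$$F=\pi_*L,\qquad\mu=\mu^-(F),\qquad V=H^0(F)=H^0(X,L),\qquad\sR_q=\pi_*L^q=\Sym^{aq}E\otimes B^q.$$
We assume throughout that $\mu\geq 2g+p$ and $\mu>0$, and we write $M=M_F$.

Let $\sK_{i,q}$ be the middle cohomology sheaf of the fibrewise Koszul complex
$$\textstyle\bigwedge^{i+1}F\otimes\sR_{q-1}\to\bigwedge^{i}F\otimes\sR_{q}\to\bigwedge^{i-1}F\otimes\sR_{q+1}.$$
Up to the twist by $B^{i+q}$, it is the vector bundle associated to $E$ by the representation $K_{i,q}(\proj^{r-1},\Oh(a))$ of $GL_r$. This representation is a subquotient, hence a direct summand, of $(\Sym^a\C^r)^{\otimes(i+q)}$. Therefore
\begin{equation}\label{eq:summand}
\sK_{i,q}\ \mbox{ is a direct summand of }\ F^{\otimes(i+q)}.
\end{equation}
Notice that $\sK_{0,0}=\Oh_C$, while $\sK_{i,0}=0$ for $i>0$ and $\sK_{0,q}=0$ for $q>0$.

Now fix $n\geq 2$ and consider on $C$ the Koszul complex
$$\textstyle\sC_n:\qquad\bigwedge^nV\otimes\sR_0\to\bigwedge^{n-1}V\otimes\sR_1\to\dots\to\sR_n,$$
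where $\bigwedge^{n-q}V\otimes\sR_q$ is placed in degree $q$. Let $\sH^q_n$ be its cohomology sheaves and $\HH^q_n$ its hypercohomology groups. We compute the latter in two ways.

The complex of global sections of $\sC_n$ has cohomology $K_{n-q,q}(X,L)$. Moreover $H^1(\sR_q)=0$ for $q\geq 1$, since $\mu^-(\sR_q)=q\mu$. Hence the first spectral sequence of hypercohomology gives an exact sequence
\begin{equation}\label{eq:first}
\textstyle\HH^1_n\to\bigwedge^nV\otimes H^1(\Oh_C)\to K_{n-2,2}(X,L)\to\HH^2_n\to 0
\end{equation}
and isomorphisms
\begin{equation}\label{eq:higher}
K_{n-q,q}(X,L)\iso\HH^q_n\qquad\mbox{for }q\geq 3.
\end{equation}
Since $C$ is a curve, the second spectral sequence reduces to the exact sequences
\begin{equation}\label{eq:second}
0\to H^1(\sH^{q-1}_n)\to\HH^q_n\to H^0(\sH^q_n)\to 0.
\end{equation}

As in \cite{Bu} and \cite{P1}, we use (\ref{eq:kernel}) to separate the base from the fibre.

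\begin{LEM}\label{lem:filtration}
The sheaf $\sH^q_n$ has a filtration with quotients $\bigwedge^jM\otimes\sK_{i,q}$, where $i+j=n-q$.
\end{LEM}
{\bf Proof.} The sequence (\ref{eq:kernel}) induces a filtration of $\bigwedge^kV\otimes\Oh_C$ with quotients $\bigwedge^jM\otimes\bigwedge^{k-j}F$. Since $M$ maps to zero in $\sR_1=F$, we obtain a filtration of $\sC_n$ by subcomplexes. Its $j$-th quotient is the tensor product of $\bigwedge^jM$ with the fibrewise Koszul complex of total degree $n-j$. A local splitting of (\ref{eq:kernel}) identifies $\sC_n$ with the direct sum of these quotients. Hence the induced filtration on $\sH^q_n$ has the required quotients. \hfill$\Box$

\begin{PROP}\label{prop:reduction}
Assume that $(\proj^{r-1},\Oh(a))$ satisfies $N_p$, and let $0\leq k\leq p$. Then $K_{k,q}(X,L)=0$ for $q\geq 3$, and (\ref{eq:first}) induces a surjection
$$Q_{k+2}(F)\onto K_{k,2}(X,L).$$
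If $r=1$ this map is an isomorphism.
\end{PROP}
{\bf Proof.} Let $q\geq 2$ and $n=k+q$. By assumption $\sK_{i,q}=0$ for $i\leq p$, so $\sH^q_n=0$ by Lemma \ref{lem:filtration}.

The sheaf $\sH^{q-1}_n$ is filtered by the bundles $\bigwedge^jM\otimes\sK_{i,q-1}$ with $i+j=k+1$. Such a bundle is zero unless $i\geq 1$, and in that case $j\leq p$ and $i+q-1\geq 2$. By Thm.~\ref{teo:butler} and (\ref{eq:summand}) its minimal slope is then at least
$$-2p+2\mu\geq 4g>2g-2.$$
Thus $H^1(\sH^{q-1}_n)=0$, and $\HH^q_n=0$ by (\ref{eq:second}). For $q\geq 3$ we conclude by (\ref{eq:higher}).

For $q=2$ we find that $K_{k,2}(X,L)$ is the cokernel of the first map in (\ref{eq:first}). Now $\sH^0_n=\bigwedge^nM$, and the composition
$$\textstyle H^1(\bigwedge^nM)\to\HH^1_n\to\bigwedge^nV\otimes H^1(\Oh_C)$$
is induced by the inclusion of $\sH^0_n$ in the first term of $\sC_n$. Its cokernel is $Q_n(F)$, whence the surjection.

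If $r=1$ then $\sH^1_n=0$. So $H^1(\bigwedge^nM)=\HH^1_n$, and the two cokernels coincide. \hfill$\Box$

\hfill\break
{\bf Proof of Theorem \ref{teo:main}.} Suppose first that $(\proj^{r-1},\Oh(a))$ satisfies $N_p$, and let $k\leq p$. Since $\mu>2g+p\geq 2g-2+(k+2)$, Cor.~\ref{cor:Q}(i) gives $Q_{k+2}(F)=0$. By Prop.~\ref{prop:reduction} we get $K_{k,q}(X,L)=0$ for all $q\geq 2$. Hence $(X,L)$ satisfies $N_p$.

Conversely, suppose that $N_p$ fails for $(\proj^{r-1},\Oh(a))$. Choose $k\leq p$ minimal such that $\sK_{k,q}\neq 0$ for some $q\geq 2$, and put $n=k+q$. By Lemma \ref{lem:filtration} we have $\sH^q_n=\sK_{k,q}$, which is globally generated by (\ref{eq:summand}). Hence $\HH^q_n\neq 0$ by (\ref{eq:second}), and $K_{k,q}(X,L)\neq 0$ by (\ref{eq:first}) or (\ref{eq:higher}).

The last assertion follows from the facts on Veronese embeddings recalled in \S 2.3.

\hfill{\em Q.E.D. for Theorem \ref{teo:main}}

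\hfill\break
The same method gives information in the boundary case.

\begin{PROP}\label{prop:boundary}
Let $p\geq 1$ and $\mu=2g+p$, and assume that $(\proj^{r-1},\Oh(a))$ satisfies $N_p$. Assume moreover that the last quotient of the Harder--Narasimhan filtration of $E$ is a line bundle $N$. Let $C_0\subseteq X$ be the corresponding section and let $L_0=L_{|C_0}=N^a\otimes B$. Then
$$K_{p,2}(X,L)\iso K_{p,2}(C,L_0),$$
and $(X,L)$ satisfies $N_p$ if and only if $(C,L_0)$ does.
\end{PROP}
{\bf Proof.} We may assume $r\geq 2$. Let $E'=\ker(E\to N)$, so that $\mu^-(E')>\mu^-(E)$. The kernel of $F\to L_0$ is a quotient of $E'\otimes\Sym^{a-1}E\otimes B$, hence its minimal slope is greater than $\mu=\deg L_0$. Therefore $L_0$ is the last quotient of the Harder--Narasimhan filtration of $F$.

Restriction to $C_0$ maps the complex $\sC_{p+2}$ of $(X,L)$ to that of $(C,L_0)$. We obtain a commutative diagram
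$$\begin{CD}
Q_{p+2}(F) @>>> K_{p,2}(X,L)\\
@VVV @VVV\\
Q_{p+2}(L_0) @>>> K_{p,2}(C,L_0).
\end{CD}$$
The left arrow is an isomorphism by Cor.~\ref{cor:Q}(ii). By Prop.~\ref{prop:reduction} the bottom arrow is an isomorphism and the top one is surjective. Hence all four arrows are isomorphisms.

For both pairs, all the other groups $K_{k,q}$ with $k\leq p$ and $q\geq 2$ vanish by Prop.~\ref{prop:reduction} and Cor.~\ref{cor:Q}(i). \hfill$\Box$

\hfill\break
For instance, let $g\geq 2$ and $p\geq 1$. Take $E=\Oh_C(x)^{\oplus(r-1)}\oplus\Oh_C$ and $B=\omega_C(D)$, where $x$ is a point and $D$ is an effective divisor of degree $p+2$. Then $\mu=2g+p$ and $L_0=\omega_C(D)$. By Thm.~\ref{teo:GL} property $N_p$ fails for $(X,L)$, even when it holds on the fibres. So the bound of Theorem \ref{teo:main} is sharp in every rank.

\section{On ruled surfaces and adjoint bundles}

It remains to translate Theorem \ref{teo:main} and Prop.~\ref{prop:boundary} into numerical conditions.

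\hfill\break
{\bf Proof of Theorem \ref{teo:ruled}.} Write $X=\proj(E)$ with $E$ normalized of degree $-e$, so that $\Oh_X(1)=\Oh_X(C_0)$. The section $C_0$ corresponds to an exact sequence
$$0\to\Oh_C\to E\to\det E\to 0.$$
If $e>0$ this is the Harder--Narasimhan filtration of $E$, whereas $E$ is semistable if $e\leq 0$. Hence
$$\mu^-(\pi_*L)=b-ae\quad\mbox{if }e\geq 0,\qquad\quad\mu^-(\pi_*L)=b-\frac{ae}{2}\quad\mbox{if }e<0.$$
Since $(\proj^1,\Oh(a))$ satisfies $N_p$ for every $p$, (i) and (ii) follow from Theorem \ref{teo:main}. Statement (iii) follows from Prop.~\ref{prop:boundary} and Thm.~\ref{teo:GL}.

\hfill{\em Q.E.D. for Theorem \ref{teo:ruled}}

\hfill\break
{\bf Proof of Theorem \ref{teo:mukai}.} Write $\Oh_X(A_i)=\Oh_X(a_i)\otimes\pi^*B_i$. By Miyaoka's criterion (see \cite[\S 5]{Bu}), ampleness means that $a_i\geq 1$ and $a_i\mu^-(E)+\deg B_i>0$. The latter number is a multiple of $1/d$, hence it is at least $1/d$.

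Let $L=\Oh_X(K_X+\sum_iA_i)$. Since $\omega_X=\Oh_X(-r)\otimes\pi^*(\omega_C\otimes\det E)$, the degree of $L$ on the fibres is
$$a=\sum_ia_i-r\geq m-r\geq\max\{1,p\}.$$
Moreover $\deg E\geq r\mu^-(E)$, so that
\begin{align*}
\mu^-(\pi_*L)&=2g-2+\big(\deg E-r\mu^-(E)\big)+\sum_i\big(a_i\mu^-(E)+\deg B_i\big)\\
&\geq 2g-2+\frac md\ >\ 2g+p.
\end{align*}
By Theorem \ref{teo:main}, $L$ satisfies $N_p$.

Finally, $d\leq r$, so both conditions on $m$ hold when $m>r(p+2)$. If $d=1$ they hold when $m\geq r+2+p=\dim X+2+p$.

\hfill{\em Q.E.D. for Theorem \ref{teo:mukai}}

\end{document}
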